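\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\mathbb Z_{\mathrm h}}
\newcommand{\Ih}{I_{\mathrm h}}
\newcommand{\C}{\mathbb C}
\newcommand{\bJ}{\mathbf J}
\newcommand{\V}{\mathsf V}
\newcommand{\R}{\mathsf R}
\newcommand{\ah}{\hat{\mathsf a}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\Eh}{E^{\mathrm h}}
\newcommand{\Es}{E^{\mathrm s}}
\newcommand{\Fh}{F^{\mathrm h}}
\newcommand{\Fs}{F^{\mathrm s}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ov}{\overline}

\title{K-theoretic open non-commutative Donaldson--Thomas invariants for small crepant resolutions}
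\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift Nagao's wall-crossing formula for the open non-commutative Donaldson--Thomas invariants of $\mathrm{xy}=\mathrm z_+^{L^+}\mathrm z_-^{L^-}$ to K-theory, equivariantly for the whole $3$-dimensional torus and with arbitrary legs. The scalar wall-crossing factor is replaced by an explicit finite matrix of theta functions, and we show that this is unavoidable. We also prove that the generating functions converge. In the limit we obtain a K-theoretic crepant resolution formula, as an identity of meromorphic functions.
\end{abstract}

\section*{Introduction}
The Donaldson--Thomas theory of a toric $3$-fold is built from a sum over $3$-dimensional Young diagrams, called the vertex (\cite{MNOP}). Its K-theoretic version (\cite{NO}) depends on three equivariant parameters. The refined topological vertex (\cite{IKV}) is a limit in which only one of them survives (\cite{NO,Ar}).

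Let $X=\{\mathrm{xy}=\mathrm z_+^{L^+}\mathrm z_-^{L^-}\}$, where $L=L^++L^-\ge2$, and let $Y\to X$ be a toric crepant resolution. Nagao \cite{N1} defined refined open non-commutative Donaldson--Thomas invariants of $X$. They depend on a chamber $\theta$ of the affine root system of type $A_{L-1}$ and on data $(\lambda,\nu)$ which put Young diagrams on the $L+2$ non-compact edges of $Y$. He proved that crossing a wall multiplies the generating function by an explicit scalar independent of $\nu$, and that the limit $\theta\to\infty$ gives the refined vertex partition function of $Y$.

In this paper we keep all three equivariant parameters. We define generating functions $\cZ_{\lambda,\nu,\theta}$ by giving Nagao's configurations their K-theoretic localization weights. For all $L^\pm,\lambda,\nu,\theta$, and under the genericity condition (D) below, we prove the following.
\begin{itemize}
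\item The series $\cZ_{\lambda,\nu,\theta}$ converges (Theorem \ref{conv}).
\item For adjacent chambers $\theta,\theta'$ we have, after analytic continuation,
\[
\cZ_{\lambda,\nu,\theta}=\sum_{\lambda'}\R_{\lambda,\lambda'}\,\cZ_{\lambda',\nu,\theta'} .
\]
The matrix $\R$ is finite, explicit and independent of $\nu$ (Theorems \ref{hex} and \ref{quad}).
\item For almost all parameters the matrix is unique, and we determine exactly when Nagao's normalized generating function is still unchanged by the wall (Corollary \ref{sharp}).
\item The limit $\theta\to\infty$ is the K-theoretic partition function of $Y$. It is related to the non-commutative one by the convergent product of the matrices $\R$ (Theorem \ref{crc}).
\end{itemize}
For $L^-=0$ the last statement is a K-theoretic crepant resolution formula for the orbifold vertex of $[\C^2/\Z_L]\times\C$ with three arbitrary legs.

The closest earlier results are as follows.
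\begin{itemize}
\item Nagao \cite{N2} evaluated his series by vertex operators. In the Calabi--Yau specialization, the orbifold vertex was computed in \cite{BCY} and its crepant resolution formula is due to Ross \cite{Ro}.
\item Thimm \cite{Th} computed the K-theoretic series for $L^-=0$ without legs; see also Cirafici \cite{Ci}.
\item Liu \cite[\S5.3]{Li} proposed a K-theoretic crepant resolution formula with elliptic $R$-matrices for one-leg vertices ($L^-=0$, $\nu=\emptyset$), conditionally on 3d mirror symmetry. Those vertices count quasimaps, and the monodromy of quasimap counts is described by elliptic stable envelopes in \cite{AO,Ok}. The idea that the answer should be an elliptic matrix comes from these works. We do not identify our matrix with Liu's.
\item Kuhn, Liu and Thimm proved the K-theoretic DT/PT vertex correspondence (\cite{KLT1}) and an operational PT/Bryan--Steinberg correspondence (\cite{KLT2}). These compare theories on a fixed smooth $3$-fold.
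\item The identities of \S\ref{euler} are known (\cite{KN,LSW,HLNR}), and are interpreted as wall-crossing in \cite{OS}. The integral in \S\ref{connection} is that of Tarasov and Varchenko \cite{TV}; compare also \cite{IN}.
\end{itemize}
As in \cite{N1}, the invariants are defined combinatorially, and $\C^3/(\Z_2)^2$ is not treated.

After preliminaries in \S1, we define the invariants and prove convergence in \S2. Section 3 contains the hypergeometric identities, from which we derive the wall-crossing formula in \S4. The limit is studied in \S5.

\subsection*{Notation}
We put $\Zh=\Z+1/2$, and identify $I=\Z/L\Z$ and $\Ih=\Zh/L\Z$ with $\{0,\dots,L-1\}$ and $\{1/2,\dots,L-1/2\}$. For $n$ in $\Z$ or $\Zh$ we write $n=c(n)L+\pi(n)$ with $\pi(n)$ in these sets. We fix an $L$-periodic map $\sigma\colon\Zh\to\{\pm\}$ which takes the value $\pm$ exactly $L^\pm$ times in a period.

The weights of $\mathrm z_\pm,\mathrm x,\mathrm y$ are $t_\pm,p,\varpi/p$, where $\varpi=t_+^{L^+}t_-^{L^-}$. We put $\kappa=t_+t_-=\tau^2$. A bar inverts all weights. When the weights are complex numbers, we assume:
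\begin{itemize}
\item[(D)] $|t_+|<1<|t_-|$, and there is $\mu>0$ such that $|t_+^at_-^bp^c-1|\ge(2+|a|+|b|+|c|)^{-\mu}$ for all $(a,b,c)\in\Z^3\setminus0$.
\end{itemize}
By the Borel--Cantelli lemma, the second condition holds almost everywhere.

\section{Preliminaries}
\subsection{Chambers and legs}\label{chambers}
Let $P=\bigoplus_{i\in I}\Z\alpha_i$ and $\delta=\sum\alpha_i$. The counting variables are $\zeta^\alpha$, $\alpha\in P$. Define $e_g\in P$ for $g\in\Zh$ by $e_{1/2}=0$ and $e_{g+1}-e_g=\alpha_{\pi(g+1/2)}$.

A \emph{chamber} is a bijection $\theta$ of $\Zh$ with $\theta(h+L)=\theta(h)+L$ and $\sum_{h\in\Ih}(\theta(h)-h)=0$. The roots
\[
\alpha(\theta,i)=e_{\theta(i+1/2)}-e_{\theta(i-1/2)}\qquad(i\in I)
\]
form a basis of $P$ with sum $\delta$. Let $P_\theta^+$ be the monoid they generate. The adjacent chamber $\mu_i(\theta)$ is obtained by exchanging the values $\theta(n\pm1/2)$ for all $n\in\pi^{-1}(i)$.

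Throughout, $\nu=(\nu_+,\nu_-)$ is a pair of Young diagrams, and $\lambda\colon\Zh\to\{\pm\}$ is a map such that $\varepsilon_\lambda(g):=\sigma(g)\lambda(g)$ equals $\operatorname{sgn}g$ for $|g|\gg0$. The restriction of $\varepsilon_\lambda$ to $j+L\Z$ is a shifted Maya diagram of a Young diagram $\lambda^{[j]}$. Let $[\lambda]$ be the set of all $\lambda'$ which share with $\lambda$ the numbers
\[
\sum_{\pi(g)=j}(\operatorname{sgn}g-\varepsilon_\lambda(g))\quad(j\in\Ih),\qquad
\sum_g g\,(\operatorname{sgn}g-\varepsilon_\lambda(g)).
\]
This set is finite, since each nonzero term of the last sum is $2|g|$. If all $\lambda^{[j]}$ are empty, then $[\lambda]=\{\lambda\}$.

\subsection{Strips}
We identify a nonzero monomial ideal $J$ of $\cO=\C[t_+,t_-]$ with its set of monomials, and a set of monomials with its sum, a rational function. Thus $J\cup J'$ is the ideal generated by $J$ and $J'$, while $J+J'$ is a sum of characters. We can write $J=uI_V$ uniquely, where $u$ is a monomial and $I_V=\cO-V$ for a Young diagram $V$. We put $v(J)=|V|$.

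Let $\{s,q\}=\{t_+,t_-\}$. A \emph{row} is a finite or infinite set $\{a,aq,aq^2,\dots\}$. A \emph{strip} is a set $H=J^+\setminus J^-$, where $sJ^+\subset J^-\subset J^+$ are monomial ideals.

\begin{lem}\label{strip}
\textup{(1)} A strip is a finite union of rows, at most one of them infinite. We have $(1-q)H=y_1-y_2+y_3-\cdots$, where each $y_{r+1}/y_r$ is a nonconstant monomial in $q$ and $s^{-1}$. The $y_r$ and the elements of $H$ lie in $J^+\setminus\kappa J^+$.

\textup{(2)} Let $J^-\subset J\subset J^+$ be a monomial ideal, $x\in J^+\setminus J$ and $y\in J\setminus J^-$. Then $x/y,\ x/qy\notin\kappa^{\Z}$.
\end{lem}
\begin{proof}
The strip meets finitely many lines $s^aq^\Z$, each in a row. If $x\in H$, then $s^bx\in J^-$ for $b\ge1$, so a row on a higher line ends before the $q$-exponent of $x$. Listing the rows from the top gives the alternating sum. The last claim of (1) follows from $H\cap sJ^+=\emptyset$. For (2), suppose $x=\kappa^jy$ or $x=\kappa^jqy$. If $j\ge0$, then $x\in J$. If $j<0$, then $y$ is a multiple of $sx\in J^-$. Both are impossible.
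\end{proof}

\subsection{K-theoretic weights}\label{weights}
We put
\[
\langle T\rangle=T-\kappa^{-1}\ov T,\qquad \psi(w)=\tau^{-1}\frac{1-\kappa w}{1-w},
\]
and extend $\psi$ to sums of monomials by $\psi(T\pm T')=\psi(T)\psi(T')^{\pm1}$. Note that $\psi(1/\kappa w)=\psi(w)^{-1}$, and that $\psi(w)$ is unchanged when $\tau$ and $w$ are both inverted.

For $|q|<1$ and $s=\kappa/q$, let $(x)_\infty=\prod_{j\ge0}(1-q^jx)$ and
\[
\vartheta(x)=(x)_\infty(q/x)_\infty,\qquad \Gamma(x)=\frac{(\kappa x)_\infty}{(x)_\infty},\qquad\phi(x)=\frac{\vartheta(x)}{\vartheta(\kappa x)}.
\]
Then $\vartheta(q/x)=\vartheta(x)=-x\vartheta(qx)$ and
\begin{equation}\label{rules}
\begin{gathered}
\phi(qx)=\kappa\phi(x),\qquad\phi(1/sx)=\phi(x)^{-1},\\
\Gamma(x)=\tau\psi(x)\Gamma(qx),\qquad\Gamma(1/sx)=\phi(x)\Gamma(x).
\end{gathered}
\end{equation}

Let $\mathcal T$ be the group spanned by the monomials $w\notin\kappa^\Z$ in $t_\pm,p$, and by the fractions $w/(1-t_\pm)$ with $w$ of nonzero degree in $p$. For $q=t_\pm$ we put
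\[
\psi\Bigl(\frac w{1-q}\Bigr)=\tau^{\ell(w)}\Gamma(w),
\]
where $\ell(w)$ is the exponent of $q$ in $w$. \emph{When $q=t_-$, so that $|q|>1$, every expression involving $(\cdot)_\infty$ is to be read with $\tau,t_\pm,p$ replaced by their inverses.} By \eqref{rules}, $\psi$ is a homomorphism on $\mathcal T$.

Every element of $\langle\mathcal T\rangle$ equals $\langle T\rangle$ for some $T\in\mathcal T$ without terms of negative degree in $p$. For such $T$ we put $\ah\langle T\rangle=\psi(T)$. This is a well-defined homomorphism. On Laurent polynomials it is the weight $w\mapsto(w^{1/2}-w^{-1/2})^{-1}$ of \cite{NO}, with $\tau=-\kappa^{1/2}$, and there $\ah\langle T\rangle=\psi(T)$ without the restriction on degrees. If $w$ has negative degree in $p$, then \eqref{rules} gives
\begin{equation}\label{polar}
\ah\Bigl\langle\frac w{1-q}\Bigr\rangle=\psi\Bigl(\frac{1/sw}{1-q}\Bigr)=\psi\Bigl(\frac w{1-q}\Bigr)\,\phi(wq^{-\ell(w)}).
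\end{equation}

\subsection{Analytic continuation}
Let $f,f'$ be meromorphic functions on two Reinhardt domains in a torus $(\C^*)^r$. We write $f\doteq f'$ if there is a holomorphic function $\Delta\ne0$ on the torus such that $\Delta f$ and $\Delta f'$ are holomorphic and have the same Laurent series. We call $\Delta$ a \emph{denominator}.

The domain of convergence of a Laurent series is logarithmically convex. Hence $f$ and $f'$ are then restrictions of one meromorphic function on the logarithmically convex hull of the two domains. The relation is transitive. It is preserved by sums and by multiplication by quotients of holomorphic functions on the torus.

\section{Crystal model}
\subsection{Configurations}
Fix $(\lambda,\nu,\theta)$. For $h\in\Zh$ and $n\in\Z$ put
\[
s_h=t_{\sigma(\theta(h))},\quad q_h=\kappa/s_h,\quad\varepsilon(h)=\varepsilon_\lambda(\theta(h)),\quad u_n=\prod_{h>n,\ \varepsilon(h)=-}s_h .
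\]
We call $i\in I$ a \emph{hexagon} if $s_{i-1/2}=s_{i+1/2}$, and a \emph{quadrilateral} otherwise.

\begin{defn}\label{config}
A configuration of type $(\lambda,\nu,\theta)$ is a sequence of monomial ideals $J_n=u_nI_{V_n}$, $n\in\Z$, with $V_n=\nu_\pm$ for $\pm n\gg0$ and
\[
s_hJ_{h+1/2}\subset J_{h-1/2}\subset J_{h+1/2}\qquad(h\in\Zh).
\]
We put $v_n=|V_n|$, $d_h=v_{h-1/2}-v_{h+1/2}$ and $\deg J=\sum_hd_he_{\theta(h)}$.
\end{defn}
Thus step $h$ removes a horizontal or vertical strip from the Young diagram if $\varepsilon(h)=+$, and adds one if $\varepsilon(h)=-$. This is the description of Nagao's dimer configurations by interlacing diagrams (\cite[\S3.3]{N1}, \cite[\S3]{N2}). Of the two strips
\[
C_h^+=J_{h+1/2}-J_{h-1/2},\qquad C_h^-=J_{h-1/2}-s_hJ_{h+1/2},
\]
the strip $C_h^{\varepsilon(h)}$ has $\varepsilon(h)d_h$ elements. The other one is infinite:
\begin{equation}\label{infinite}
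C_h^{-\varepsilon}=u_{h+1/2}\Bigl(\frac1{1-q_h}+s_hV_{h+\varepsilon/2}-V_{h-\varepsilon/2}\Bigr),\qquad\varepsilon=\varepsilon(h).
\end{equation}

\subsection{Virtual tangent character}
Put $\bJ_n=\sum_{c\in\Z}p^cJ_{n+cL}$, summing the two geometric tails as rational functions. We use boldface in the same way for other sequences. Then $\bJ_{n+L}=p^{-1}\bJ_n$. For two such families let
\begin{equation}\label{chi}
\chi(\bJ,\bJ')=-\sum_{h\in\Ih}(1-q_h^{-1})\,\ov{(\bJ_{h-1/2}-s_h\bJ_{h+1/2})}\,(\bJ'_{h+1/2}-\bJ'_{h-1/2}).
\end{equation}
Expanding gives $\chi(\bJ,\bJ')=\chi_0(\bJ,\bJ')-\kappa^{-1}\ov{\chi_0(\bJ',\bJ)}$, where
\begin{multline*}
\chi_0(\bJ,\bJ')=\sum_{i\in I}\ov\bJ_i\bJ_i'-\sum_{i\text{ hexagon}}q_{i+1/2}^{-1}\ov\bJ_i\bJ'_i\\
-\sum_{h\in\Ih}\bigl(\ov\bJ_{h-1/2}\bJ'_{h+1/2}+s_h^{-1}\ov\bJ_{h+1/2}\bJ'_{h-1/2}\bigr).
\end{multline*}
The terms of $\chi_0$ correspond to the vertices and arrows of the quiver of \cite[\S3.1]{N1}. So $\chi$ is the equivariant Euler form of the non-commutative crepant resolution, and
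\begin{equation}\label{serre}
\ov{\chi(\bJ',\bJ)}=-\kappa\,\chi(\bJ,\bJ').
\end{equation}

For a Young diagram $V$, let $T_V=\cO-(1-t_+^{-1})(1-t_-^{-1})\ov{I_V}I_V$ be the tangent character of the Hilbert scheme of the plane. By the arm-leg formula, $T_V\in\mathcal T$ and $\ov{T_V}=\kappa T_V$. As in \cite{MNOP}, we subtract the contribution of the legs $\nu_\pm$ and define
\begin{equation}\label{V}
\V(J)=\frac{(1-\varpi)\,\cO}{(1-p)(1-\varpi/p)}-\chi(\bJ,\bJ)-\frac{T_{\nu_+}}{1-p}-\frac{T_{\nu_-}}{1-\varpi/p}.
\end{equation}
The first term is the character of $\cO_X$.

\begin{lem}\label{Vlem}
For $h'\in h+L\Z$ put $T_{h,h'}=p^{(h'-h)/L}(1-q_h^{-1})\ov{C_h^-}C_{h'}^+$. Then
\[
\V(J)=\Bigl\langle\sum_{h<h'}T_{h,h'}\Bigr\rangle+\sum_hT_{h,h}-T_{\nu_-}.
\]
The sums are finite and $\V(J)\in\langle\mathcal T\rangle$.
\end{lem}
\begin{proof}
As a function of $p\in\C^*$, $\V(J)$ has at most simple poles, at $1$ and $\varpi$. At $p=1$ the polar part of $\mathbf C_h^-$ is $(1-s_h)I_{\nu_+}/(1-p)$, and $\sum_{h\in\Ih}\mathbf C_h^+=(1-p)\bJ_L$ takes the value $I_{\nu_+}$. So this pole cancels in \eqref{V}.

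Define $\tilde u_n$ by $\tilde u_{h-1/2}=s_h\tilde u_{h+1/2}$ and $\tilde u_n=u_n$ for $n\ll0$. At $p=\varpi$ the polar part of $\mathbf C_h^+$ is $-(1-s_h^{-1})\tilde u_{h-1/2}I_{\nu_-}/(1-\varpi/p)$, and $\sum_h\mathbf C_h^-/\tilde u_{h-1/2}=(1-\varpi/p)\bJ_0/\tilde u_0$ takes the value $I_{\nu_-}$. So this pole cancels too.

Hence $\V(J)$ is a Laurent polynomial in $p$. We have $C_h^\pm=0$ for $\pm h\gg0$, so expansion at $p=\infty$ gives the stated terms of degree $\ge0$. The others follow from $\ov\V=-\kappa\V$. The part of degree $0$ is a Laurent polynomial with the same symmetry, and it has no monomial in $\kappa^\Z$ by Lemma \ref{strip}(2).
\end{proof}

\subsection{Generating function}
\begin{defn}
We put $\cZ_{\lambda,\nu,\theta}=\sum_J\zeta^{\deg J}\,\ah(\V(J))$, where $J$ runs over the configurations of type $(\lambda,\nu,\theta)$.
\end{defn}
By \eqref{infinite}, $\V(J)-\V(J')$ is a Laurent polynomial when $J,J'$ have the same type. So the coefficients of $\cZ_{\lambda,\nu,\theta}$ are rational functions, up to one overall constant. If $L^-=0$ and $\theta=\mathrm{id}$, a configuration is a coloured $3$-dimensional Young diagram with three legs, and \eqref{chi} is the $\Z_L$-invariant part of the Euler form of $\C^3$. We then get the K-theoretic orbifold vertex, up to a factor depending only on the legs.

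At $\tau=1$ all weights $\ah$ equal $1$, and we get the unrefined series of \cite{N1} up to a monomial. Refined weights arise in the following limit.

\begin{prop}
Let $r_h$ be the number of $h'\in h+L\Z$ such that either $h'<h$ and $\varepsilon(h')=+$, or $h'>h$ and $\varepsilon(h')=-$. For $J,J'$ of the same type and $\tau$ fixed,
\[
\lim_{t_+\to0}\lim_{p\to0}\ah(\V(J)-\V(J'))=\tau^{-\sum_h(d_h-d_h')(r_h+\lambda(\theta(h))/2)}.
\]
\end{prop}
\begin{proof}
As $p\to0$, each monomial of positive degree contributes $\tau^{-1}$. By \eqref{infinite}, the signed number of monomials in $T_{h,h'}(J)-T_{h,h'}(J')$ is $\mathbf 1_{\varepsilon(h)=+}(d_{h'}-d'_{h'})+\mathbf 1_{\varepsilon(h')=-}(d_h-d_h')$. In $T_{h,h}$, the monomials $x/y$ and $x/q_hy$ have the same limit $0$ or $\infty$, by Lemma \ref{strip}(2). So only the open end of the infinite row contributes, and $\psi(T_{h,h})\to\tau^{-\lambda(\theta(h))d_h}$. On the part of degree $0$ we have $\psi=\ah^2$.
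\end{proof}

\begin{rem}\upshape
In this limit the weight is proportional to $\prod_hw(\theta(h))^{d_h}$, where $w(g)/w(g-L)$ is $\zeta^\delta\tau^{-\lambda(g)}$ if $\sigma(g)=+$ and $\zeta^\delta\tau^{\lambda(g-L)}$ if $\sigma(g)=-$. This is the weight of \cite[\S2.2]{N1}, with $q_\pm^2=\zeta^{\alpha_0}\tau^{\mp1}$, up to two conventions. Localization gives the normalization of \cite{IKV} and not its symmetrization (see \cite[\S5.1]{N1}), and it exchanges $q_+$ and $q_-$ where $\sigma=-$.
\end{rem}

\subsection{Convergence}
\begin{thm}\label{conv}
The series $\cZ_{\lambda,\nu,\theta}$ is supported in a translate of $P_\theta^+$. Under \textup{(D)}, the sum over configurations converges absolutely on
\[
\mathcal D_\theta=\{0<|\zeta^{\alpha(\theta,i)}|<r\ \text{ for all }i\}
\]
for some $r>0$.
\end{thm}
\begin{proof}
Constants in $O(\cdot)$ are independent of $J$. Choose $h_0\in\Z_{>0}$ with $\varepsilon(h)=\operatorname{sgn}h$ for $|h|>h_0$. Put $\tilde v_n=v_n-|\nu_+|$ for $n\ge0$, $\tilde v_n=v_n-|\nu_-|$ for $n<0$, and $\|J\|=1+\sum|\tilde v_n|$. The $\tilde v_n$ are bounded below, and are nonnegative for $|n|\ge h_0$. Summation by parts gives
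\[
\deg J=\mathrm{const}+\sum_n\tilde v_n\,\alpha(\theta,\pi(n)),\qquad\sum_h|h\,d_h|=O(\|J\|).
\]
This proves the first claim. If $\|J\|\le M$, then $J$ is determined by $O(M)$ Young diagrams of total size $O(M)$, so there are $e^{O(M)}$ such $J$. By Lemma \ref{Vlem} it remains to show that
\begin{equation}\label{goal}
\sum_{h\le h'}\bigl|\log|\psi(T_{h,h'})|\bigr|=O(\|J\|).
\end{equation}

\emph{Step 1.} Let $y\in J_n\setminus\kappa J_n$, $y'\in J_{n'}\setminus\kappa J_{n'}$ and $y/y'=t_+^at_-^b$. Each of the two ideals contains $\kappa^{|n-n'|}$ times the other. Hence $\min(a,b)\le|n-n'|$ and $\max(a,b)\ge-|n-n'|$. Since $\log|t_+|$ and $\log|t_-|$ have opposite signs,
\begin{equation}\label{lip}
|a|+|b|=O\bigl(|n-n'|+\bigl|\log|y/y'|\bigr|\bigr).
\end{equation}

\emph{Step 2.} We claim that for $x\in C_h^+$, $q=q_h$ and $M\ge0$,
\begin{equation}\label{claim}
\sum_{c=0}^M\Bigl|\log\bigl|\psi\bigl(p^cx\,(1-q^{-1})\ov{C^-_{h-cL}}\bigr)\bigr|\Bigr|=O(M+1).
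\end{equation}
By Lemma \ref{strip}(1), the argument of $\psi$ is an alternating sum $w_1-w_2+\cdots$ in which the $|w_r|$ are monotone, with ratios bounded away from $1$. With $\rho(w)=\min(|1-w|,|1-\kappa w|)$ we have
\[
\log|\psi(w)|=\operatorname{sgn}(\log|w|)\log|\tau|+O\bigl(\min(|w|,|w|^{-1})+\log^+\rho(w)^{-1}\bigr).
\]
So the $c$-th term of \eqref{claim} is $O(1+\log^+\rho_c^{-1})$, where $\rho_c=\min_r\rho(w_r)$.

Let $\epsilon\le1/2$. If $\rho_c<\epsilon$, then some $w_r$ or $\kappa w_r$ is within $\epsilon$ of $1$. This monomial is nontrivial (for $c=0$ by Lemma \ref{strip}(2)), and its exponents are $O(c+1)$ by \eqref{lip}. So (D) gives $\epsilon^{-1/\mu}=O(c+1)$. If also $\rho_{c'}<\epsilon$ with $c'\ne c$, the ratio of the two monomials is within $4\epsilon$ of $1$, and its exponents are $O(|c-c'|)$ by \eqref{lip}. So $\epsilon^{-1/\mu}=O(|c-c'|)$. Hence $\rho_c<\epsilon$ for only $O((M+1)\epsilon^{1/\mu})$ values $c\le M$. Summing over $\epsilon=2^{-j}$ proves \eqref{claim}. The same proof applies to $p^cy^{-1}(1-q^{-1})C^+_{h+cL}$ for $y\in C_h^-$.

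\emph{Step 3.} Consider the pairs $h\le h'$ with $h'>h_0$ and $|h|\le h'$. Apply \eqref{claim} to each of the $d_{h'}$ elements of $C_{h'}^+$, with $M\le2h'/L$. These pairs contribute $O(\sum|h'd_{h'}|)=O(\|J\|)$ to \eqref{goal}. The pairs with $h<-h_0$ and $|h'|\le|h|$ are treated in the same way, using the elements of $C_h^-$.

There remain $O(1)$ pairs, with $|h|,|h'|<h_0$. If $C_h^-$ or $C_{h'}^+$ is finite, we argue as before. Otherwise, split off from $C_{h'}^+$ the infinite row starting at $u_{h'+1/2}q^j$, where $j$ is a large fixed multiple of $\|J\|$. The $O(\|J\|)$ other elements are covered by \eqref{claim}. By \eqref{infinite}, the row contributes to $T_{h,h'}$ one fraction $w/(1-q)$ with $\ell(w)=O(\|J\|)$, and $O(\|J\|)$ monomials. By the choice of $j$, these monomials and $w$ are all very small if $|q|<1$, and very large if $|q|>1$. So this contribution is $O(\|J\|)$ as well.
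\end{proof}

\section{Hypergeometric identities}
In this section $|q|<1$, $s=\kappa/q$, and all parameters are generic.

\subsection{Euler transformations}\label{euler}
Let $A,G$ be finite sets of variables, identified with their sums. Put
\begin{align*}
\Fs(A,G;\xi)&=\sum_{D\subset A}\xi^{|D|}\,\psi\bigl(D(\ov A-\ov G-\ov D)\bigr),\\
\Fh(A,G;\xi)&=\sum_{Q}\xi^{|Q|}\,\psi\bigl(Q(\ov A-\ov G)-(1-q^{-1})Q\ov Q\bigr),
\end{align*}
where $Q=\sum_{a\in A}a(1+q+\dots+q^{\gamma_a-1})$ with $\gamma_a\ge0$. The last argument of $\psi$ equals $Q\sum_a(aq^{\gamma_a})^{-1}-Q\ov G$. So the $n$-th coefficient of $\Fh$ is holomorphic and at most $e^{O(n)}$, locally uniformly away from the divisors $a/a'\in q^\Z$ and $\kappa a/g\in q^\Z$ ($a\ne a'\in A$, $g\in G$). Consequently, \emph{a relation $\doteq$ between such series, with a given denominator, is preserved by limits and analytic continuation in the parameters}: each Laurent coefficient is a locally uniformly convergent sum.

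Put $\Es_1(\xi)=1+\xi$ and $\Eh_1(\xi)=(q\xi/\tau)_\infty/(\tau\xi)_\infty$. For $*\in\{\mathrm s,\mathrm h\}$ and $m\ge0$ let
\[
E_m^*(\xi)=\prod_{r=1}^mE_1^*(\tau^{m+1-2r}\xi),\qquad E^*_{-m}=1/E_m^*.
\]

\begin{lem}\label{eulerlem}
$F^*(A,G;\xi)=E^*_{|A|-|G|}(\xi)\,F^*(\ov G,\ov A;\xi)$.
\end{lem}
\begin{proof}
First let $|A|=|G|$. For $*=\mathrm s$ the statement is the trigonometric Kajihara--Noumi identity (\cite{KN}; see \cite[\S3]{HLNR}). For $*=\mathrm h$ it is due to \cite{LSW}, and we recall the derivation of \cite{HLNR}.

Ruijsenaars' identity \cite[Theorem A.2]{Ru} says that, for a finite set $H$ of variables, the sum of $\psi((1-q^{-1})\ov K(H-K))$ over the subsets $K\subset H$ of size $|H|-n$ equals the sum over those of size $n$. Specialize $H$ to the union of rows $(A-G)/(1-q)$, where $G=\sum aq^{l_a}$ and $l_a\ge n$. Only unions $K$ of final segments survive. Putting $Q=H-K$ in the first sum and $Q=q^{-1}\ov K$ in the second, we obtain the coefficients of $\xi^n$ in the two series. These values of $G$ are Zariski dense.

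Now let $m=|A|-|G|\ge0$, write $G=G'+g$, and let $g\to\infty$. Termwise,
\begin{align*}
F^*(A,G;\xi)&\to F^*(A,G';\tau\xi),\\
F^*(\ov G,\ov A;\xi)&\to F^*(\ov{G'},\ov A;\tau\xi)\,F^*(\{1\},\emptyset;\tau^{m+1}\xi).
\end{align*}
We have $F^*(\{1\},\emptyset;\xi)=E_1^*(\xi)$, by the $q$-binomial theorem if $*=\mathrm h$. This gives the case $m+1$. The case $m<0$ follows by symmetry.
\end{proof}

\subsection{Connection formula}\label{connection}
Let $B$ be a set of $N$ indices. For $S\subset B$ write $S^c=B\setminus S$ and $A_S=\sum_{m\in S}a_m$. For $f=\phi,\Gamma$ write $f_S=\prod_{m\in S,\,n\in S^c}f(a_n/a_m)$.

Consider a system of rows
\[
H=\frac{A_B}{1-q}+H^\fin,\qquad H^\fin=\sum_eb_e(1+q+\dots+q^{l_e-1}).
\]
Let $K_S=A_S/(1-q)+H^\fin$, and let $K$ run over the sets obtained by removing a finite initial segment from each row of $K_S$. We put
\[
T_K=(1-q^{-1})\ov K(H-K),\qquad
W^H_S(\xi)=\sum_K\xi^{|K_S-K|}\,\psi\Bigl(T_K-\frac{\ov{A_S}A_{S^c}}{1-q}\Bigr).
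\]
Substitute $K=K_S-Q$ and use $\psi(q^{-1}\ov QA_{S^c})=\psi(-Q\,\ov{sA_{S^c}})$. This gives
\begin{equation}\label{WF}
W_S^H(\xi)=\psi\bigl(-q^{-1}\ov{H^\fin}A_{S^c}\bigr)\,\Fh\Bigl(A_S+\sum_e b_e,\ sA_{S^c}+\sum_e b_eq^{l_e};\ \xi\Bigr).
\end{equation}
Here the terms of $\Fh$ which overrun a finite row vanish.

Let $S=\{m_1,\dots,m_k\}$, in any fixed order, and $\eta=\tau^N\xi$. For $U\subset B$ with $|U|=k$ we define
\begin{equation}\label{D}
D_{S,U}=\sum_{(n_1,\dots,n_k)}\ \prod_{c=1}^k\frac{\vartheta(\kappa)\,\vartheta(\kappa^ca_{n_c}/\eta a_{m_c})}{\vartheta(\kappa^{1-c}\eta)\,\vartheta(\kappa a_{n_c}/a_{m_c})}\prod_{c<c'}\frac{\phi(a_{n_c}/a_{m_{c'}})}{\phi(a_{n_c}/a_{n_{c'}})},
\end{equation}
where the sum is over the orderings of $U$. Let $\Delta_{N,k}(\xi)$ be the product of $\prod_{c=1}^k\vartheta(\kappa^{1-c}\eta)$ and the factors $(\cdot)_\infty$ in the denominator of $\Eh_{2k-N}(\xi^{-1})$.

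\begin{prop}\label{conn}
With the denominator $\Delta_{N,k}$ we have
\[
\phi_S\Gamma_S\,W_S^H(\xi)\doteq\xi^{|H^\fin|}\,\Eh_{2k-N}(\xi^{-1})\sum_{|U|=k}D_{S,U}\,\Gamma_{U^c}\,W^H_{U^c}(\xi^{-1}).
\]
\end{prop}
The point is that the finite rows affect the coefficients only through a power of $\xi$, and do not affect the denominator.

\begin{proof}[Proof when $H^\fin=0$]
We may assume $|q|<|\kappa|<1$ and $|s|^{-1}<|a_n|<1$, with generic absolute values. Let $w(x_1,\dots,x_k)$ be the sum over all permutations of the variables of
\[
\prod_c\Bigl(\vartheta\Bigl(\frac{\kappa^{1-c}\eta a_{m_c}}{x_c}\Bigr)\prod_{n\in S^c}\vartheta\Bigl(\frac{a_n}{x_c}\Bigr)\Bigr)
\prod_{c<c'}\vartheta\Bigl(\frac{\kappa a_{m_{c'}}}{x_c}\Bigr)\vartheta\Bigl(\frac{a_{m_c}}{x_{c'}}\Bigr)\frac{\vartheta(\kappa x_c/x_{c'})}{\vartheta(x_c/x_{c'})}.
\]
After division by $\prod_{c,n}\vartheta(\kappa a_n/x_c)$, each summand is multiplied by $\tau^{-N}\xi$ under any shift $x_c\mapsto qx_c$. By this and by symmetry, $w$ is holomorphic on $(\C^*)^k$.

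Moreover, \emph{$w$ vanishes when two variables are $a_n$ and $\kappa a_n$ modulo $q^\Z$.} This is clear for $n\in S^c$. If $x_c=a_{m_e}$ and $x_{c'}=\kappa a_{m_e}$, the displayed product vanishes unless $c\le e\le c'$, and then $\vartheta(\kappa x_c/x_{c'})=0$.

Consider
\[
\Omega(x)=w(x)\prod_{c,n}\frac1{(a_n/x_c)_\infty(x_c/sa_n)_\infty}\prod_{c\ne c'}\frac{(x_c/x_{c'})_\infty}{(\kappa x_c/x_{c'})_\infty}.
\]
Let $k!\,f(\xi)$ be its mean over the torus $|x_c|=1$. The function $f$ is holomorphic on $\C^*$. With $T(x)=\sum_cx_c^{-1}(A_B-\sum_{c'}x_{c'})/(1-q)$ we have
\begin{equation}\label{shift}
\Omega(q^\gamma x)=\xi^{\sum\gamma_c}\,\psi\bigl(T(q^\gamma x)-T(x)\bigr)\,\Omega(x)\qquad(\gamma\in\Z^k).
\end{equation}

Shrink all $k$ circles simultaneously. We cross the poles $x^0=a_mq^j$ with $m\in S$, $j\ge0$. In the residue at $x^0$, the factor $(x_c/x^0)_\infty(x^0/x_c)_\infty$ cancels the poles of the other variables in $a_mq^\Z$. The new poles in $\kappa x^0q^{\Z_{\ge0}}$ are cancelled by the zeros of $w$. The new poles in $\kappa^{-1}x^0q^{\Z_{\le0}}$ lie outside the current circle. So we collect exactly the residues at the points $(a_mq^{\gamma_m})_{m\in S}$, $\gamma_m\ge0$, and their permutations.

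At radius $|q|^M$ there remain $O(M^k)$ integrals of positive dimension. By \eqref{shift}, each is at most $e^{O(M)}|\xi|^M$ for $|\xi|\le1$, times a constant depending on $\xi$: it involves $O(M)$ factors $\psi^{\pm1}$, which are uniformly bounded because the absolute values are generic. So these integrals tend to $0$ for small $\xi$. In the same way, for large $\xi$ we expand the circles and collect the residues at $(sa_nq^{-\gamma_n})_{n\in U}$, for all $U$ of size $k$.

Put $f_0=(q)_\infty^{-k}(1/s)_\infty^{-k}\prod_c\vartheta(\kappa^{1-c}\eta)$. At $x_c=a_{m_c}$ only the identity permutation contributes to $w$, and the residue of $\Omega\prod dx_c/x_c$ is $f_0\phi_S\Gamma_S$. At $x=(sa_n)_{n\in U}$ we use $\vartheta(y/sa_n)=\vartheta(\kappa a_n/y)$, and find the residue $(-1)^kf_0D_{S,U}\Gamma_{U^c}$. The other residues are given by \eqref{shift}. For small $\xi$ we get
\[
f=f_0\,\phi_S\Gamma_SW_S^H(\xi).
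\]
At an outer point put $Q=\sum_{n\in U}(sa_n)^{-1}(1+\dots+q^{\gamma_n-1})$. The difference of the $T$'s in \eqref{shift} is
\[
Q(sA_U-A_{U^c})-(1-q^{-1})Q\ov Q-\bigl(QA_U+\kappa^{-1}\ov{QA_U}\bigr),
\]
and $\psi$ of the last bracket is $1$. So for large $\xi$,
\[
f=f_0\sum_UD_{S,U}\Gamma_{U^c}\Fh(\ov{sA_U},\ov{A_{U^c}};\xi^{-1}).
\]
Lemma \ref{eulerlem} and \eqref{WF} finish this case.
\end{proof}

\begin{proof}[Proof in general]
We use induction on the number of finite rows. Let $H_0=b(1+\dots+q^{l-1})$ be one of them. Form $\hat H$ by replacing it with two infinite rows, starting at $a_\bullet=b$ and $a_\circ=b'$. Write down the formula for $\hat H$ and the ordered set $\hat S=(\bullet,m_1,\dots,m_k)$; in it $\eta$ is replaced by $\kappa\eta$. Divide it by
\[
\phi(b'/b)\Gamma(b'/b)\prod_{m\in S}\phi(b'/a_m)\prod_{n\in B}\Gamma(b'/a_n),
\]
and let $b'\to q^lb/s$.

All the series $W^{\hat H}$ are regular in this limit, while $\phi(b'/b)$ has a simple pole. So a summand of $D_{\hat S,\hat U}$ survives only if it also has a pole. By \eqref{D} this requires $n_1=\circ$ and $\bullet\notin\hat U$. For $\hat U=\{\circ\}\cup U$ with $U\subset B$, the summands with $n_1=\circ$ add up to
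\[
\frac{\vartheta(\kappa)\vartheta(b'/\eta b)}{\vartheta(\kappa\eta)\vartheta(\kappa b'/b)}\,\frac{\prod_{m\in S}\phi(b'/a_m)}{\prod_{n\in U}\phi(b'/a_n)}\,D_{S,U}.
\]
At $b'=q^lb/s$ the rules \eqref{rules} give
\[
\frac{\vartheta(\kappa)\vartheta(b'/\eta b)}{\vartheta(\kappa\eta)\vartheta(b'/b)}=\eta^l,\qquad \phi(b'/a_n)^{-1}=\kappa^{-l}\phi(a_n/b),
\]
\[
\omega_n:=\frac{\phi(a_n/b)\Gamma(a_n/b)}{\Gamma(b'/a_n)}=\tau^l\psi(-q^{-1}\ov{H_0}a_n).
\]
Hence the limit is
\begin{multline*}
\phi_S\Gamma_S\prod_{n\in S^c}\omega_n\cdot W^{\hat H}_{S\cup\bullet}(\xi)\\
\doteq\xi^{|H^\fin|-l}\eta^l\kappa^{-kl}\Eh_{2k-N}(\xi^{-1})\sum_UD_{S,U}\Gamma_{U^c}\prod_{n\in U}\omega_n\cdot W^{\hat H}_{U^c\cup\bullet}(\xi^{-1}).
\end{multline*}
By \eqref{WF}, $\prod_{n\in S^c}\omega_n\cdot W^{\hat H}_{S\cup\bullet}$ equals $\tau^{l|S^c|}W_S^H$ times a nonzero constant, which is the same for all subsets $S\subset B$. Since $\eta^l\kappa^{-kl}\tau^{kl}=\xi^l\tau^{l(N-k)}$, we get the desired formula, but with the denominator $\vartheta(\kappa\eta)\Delta_{N,k}$.

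It remains to remove $\vartheta(\kappa\eta)$, whose zeros are $\tau^{-N-2}q^\Z$. Apply what we have just proved with $U^c$ in place of $S$. It shows that $W_{U^c}^H(\xi^{-1})$ is meromorphic on $\C^*$, with poles only in the sets $\tau^jq^\Z$ with $j\ge-N$. The same holds for $D_{S,U}$ and $\Eh_{2k-N}(\xi^{-1})$. So the right-hand side is regular on $\tau^{-N-2}q^\Z$, and $\Delta_{N,k}$ is a denominator.
\end{proof}

\section{Shuffling and wall-crossing formula}
\subsection{Backgrounds}
Fix $(\lambda,\nu,\theta)$ and $i\in I$. We put $\theta'=\mu_i(\theta)$, $\xi=\zeta^{\alpha(\theta,i)}$, $s=s_{i-1/2}$, $s'=s_{i+1/2}$ and
\[
B=\{n\in\pi^{-1}(i)\mid\varepsilon(n-\tfrac12)\ne\varepsilon(n+\tfrac12)\},\qquad S=\{n\in B\mid\varepsilon(n+\tfrac12)=+\}.
\]
Let $N=|B|$ and $k=|S|$. The sets $S$ and $S^c$ are Nagao's $B^{i,+}$ and $B^{i,-}$. For $U\subset B$ of size $k$, let $\lambda_U$ be obtained from $\lambda$ by changing the signs at $\theta(n\pm1/2)$ for all $n$ in the symmetric difference of $S$ and $U$. Then $\lambda_U\in[\lambda]$.

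A \emph{background} is a family $(J_m)_{\pi(m)\ne i}$ which satisfies the conditions of Definition \ref{config} involving only these ideals, together with $ss'J_{n+1}\subset J_{n-1}\subset J_{n+1}$. Here and below $n$ runs over $\pi^{-1}(i)$. To complete it to a configuration we choose monomial ideals $J_n$, with the prescribed $u_n$, such that
\[
J_n^{\min}:=J_{n-1}\cup s'J_{n+1}\ \subset\ J_n\ \subset\ J_n^{\max}:=J_{n+1}\cap s^{-1}J_{n-1}.
\]
We put $H_n=J_n^{\max}-J_n^{\min}$, which vanishes for $|n|\gg0$. We also put $v_n^{\max}=v(J_n^{\max})$, $v_n^{\min}=v(J_n^{\min})$ and $e=\sum_n(v_n^{\max}-v_{n+1})$.

The type $(\lambda,\nu,\theta')$ has the same backgrounds, with $s$ and $s'$ exchanged. At a hexagon, so do all the types $(\lambda_U,\nu,\theta')$. We mark objects belonging to $\theta'$ by a prime. Up to a common monomial depending on the background,
\begin{equation}\label{degrees}
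\zeta^{\deg J}=\xi^{\sum_n(v_n-v_{n+1})},\qquad\zeta^{\deg J'}=\xi^{\sum_n(v_{n-1}-v_n')}.
\end{equation}
By Theorem \ref{conv}, Laurent coefficients may be summed over backgrounds. So \emph{it suffices to prove a wall-crossing formula for each background, with coefficients and denominator independent of the background.} This grouping plays the role of dimer shuffling in \cite{N1}.

\subsection{Wall-crossing formula at a hexagon}
Let $s=s'$ and $q=\kappa/s$. For $n\in B$ write
\[
p^{c(n)}u_{n+1}=a_nq^{\ell_n},
\]
where $a_n$ is a monomial in $p$ and $s$. Put $\ell_U=\sum_{n\in U}\ell_n$, and define $D_{S,U}$ by \eqref{D} with these $a_n$.

\begin{thm}\label{hex}
At a hexagon, $\cZ_{\lambda,\nu,\theta}\doteq\sum_{|U|=k}R_{S,U}\,\cZ_{\lambda_U,\nu,\mu_i(\theta)}$, where
\[
R_{S,U}=\xi^{\ell_U-\ell_S}\,\Eh_{2k-N}(\xi^{-1})\,D_{S,U}\prod_{\substack{m\in S,\ n\in S^c\\m<n}}\phi\Bigl(\frac{a_n}{a_m}\Bigr)^{-1}\prod_{\substack{m\in U,\ n\in U^c\\m<n}}\phi\Bigl(\frac{a_m}{a_n}\Bigr)^{-1}.
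\]
\end{thm}
\begin{proof}
By the invariance of $\psi$ under inversion and the convention of \S\ref{weights}, we may assume $|q|<1$. Fix a background. Each $H_n$ is a strip, and it has an infinite row exactly when $n\in B$. Let this row start at $u_{n+1}q^{j_n}$, and put $j_n=0$ for $n\notin B$.

Then $H=\sum_np^{c(n)}H_n$ is a system of rows, whose infinite rows start at $\tilde a_n=a_nq^{\ell_n+j_n}$. The map $J\mapsto K=\bJ_i-\bJ_i^{\min}$ identifies the completions of type $(\lambda,\nu,\theta)$ with the sets $K$ summed in $W_S^H$. It identifies those of type $(\lambda_U,\nu,\theta')$ with the sets summed in $W^H_{U^c}$.

\emph{Weights.} By inclusion-exclusion,
\begin{equation}\label{incl}
J_n^{\min}+sJ_n^{\max}=J_{n-1}+sJ_{n+1}.
\end{equation}
Let $M=\bJ_{i-1}+s\bJ_{i+1}$. Up to terms depending only on the background, both $\langle T_K\rangle$ and $-\chi(\bJ,\bJ)$ equal
\[
(1-q^{-1})\bigl(\bJ_i\ov M+s^{-1}M\ov\bJ_i-(1+s^{-1})\bJ_i\ov\bJ_i\bigr).
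\]
Hence $\V(J)=\V_0+\langle T_K\rangle$, with the same $\V_0$ for both chambers and all $U$. By Lemma \ref{strip}(2) we have $T_K\in\mathcal T$, so $\V_0\in\langle\mathcal T\rangle$. Write $\tilde\Gamma,\tilde\phi,\tilde D$ for the values at $(\tilde a_n)$. By \eqref{polar},
\begin{equation}\label{local}
\sum_K\xi^{|K_S-K|}\,\ah\langle T_K\rangle=\Pi_S\,\tau^{\Lambda_S}\,\tilde\Gamma_S\,W_S^H(\xi),
\end{equation}
where
\[
\Pi_S=\prod_{m\in S,\ n\in S^c,\ n<m}\phi(a_n/a_m),\qquad\Lambda_S=\sum_{m\in S,\ n\in S^c}\ell(\tilde a_n/\tilde a_m).
\]

The rows of $H$ are not generic. However, by Lemma \ref{strip}(2), no factor $\psi(q^jb/b')^{\pm1}$ occurring in the series $W^H$ is singular at the actual values of the starting points $b,b'$. These factors tend to $\tau^{\pm1}$ as $|j|\to\infty$, so they are uniformly bounded near those values. The ratios of the $\tilde a_n$ have nonzero degree in $p$. Therefore Proposition \ref{conn} holds for $H$ by continuity.

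\emph{Degrees.} From \eqref{incl} and the character of $H_n$ we get
\[
v_n^{\min}+v_n^{\max}=v_{n-1}+v_{n+1},\qquad|H_n^\fin|=j_n+v_n^{\min}-v_n^{\max}.
\]
It follows that the number of elements of $K_S-K$ in column $n$ is $v_n-v_n^{\max}+j_n$ for $n\in S^c$, and $v_n-v_n^{\max}$ otherwise. With $j_U=\sum_{n\in U}j_n$, the exponents in \eqref{degrees} are therefore
\begin{equation}\label{exps}
e-j_B+j_S+|K_S-K|\qquad\text{and}\qquad e-j_B+j_U+|H^\fin|-|K_{U^c}-K'|.
\end{equation}

\emph{Independence of the background.} The shift $\tilde a_n\mapsto q\tilde a_n$ multiplies $\tilde D_{S,U}$ by $\eta^{\mathbf 1_{n\in U}-\mathbf 1_{n\in S}}$, and adds $k-N\mathbf 1_{n\in S}$ to $\Lambda_S$. Also $\tilde\phi_S=\kappa^{\Lambda_S}\phi_S$ and $\Lambda_{U^c}=-\Lambda_U$. Hence
\[
\tau^{\Lambda_S-\Lambda_{U^c}}\,\tilde\phi_S^{-1}\tilde D_{S,U}=\xi^{\ell_U+j_U-\ell_S-j_S}\,\phi_S^{-1}D_{S,U}.
\]
Insert this, \eqref{local} and \eqref{exps} into Proposition \ref{conn}. The numbers $j_n$ and $|H^\fin|$ cancel, and the coefficient becomes
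\[
\xi^{\ell_U-\ell_S}\,\Eh_{2k-N}(\xi^{-1})\,D_{S,U}\,\frac{\Pi_S}{\phi_S\Pi_{U^c}}=R_{S,U}.
\]
The denominator is $\Delta_{N,k}$ for every background.
\end{proof}

If $k=N$, only the ordering $n_c=m_c$ contributes to \eqref{D}, because $\phi(1)=0$. The formula then simplifies to $R_{S,S}=\Eh_N(\xi)$.

\subsection{Wall-crossing formula at a quadrilateral}
\begin{thm}\label{quad}
At a quadrilateral, $\cZ_{\lambda,\nu,\theta}\doteq\xi^{N-k}\,\Es_{2k-N}(\xi)\,\cZ_{\lambda,\nu,\mu_i(\theta)}$.
\end{thm}
\begin{proof}
Now $ss'=\kappa$. Fix a background. Both $s$ and $s'$ map $J_n^{\max}$ into $J_n^{\min}$. So $H_n$ consists of minimal generators of $J_n^{\max}$, and any subset of it may be removed. The same holds for $H_n'$. Put $A=\mathbf H_i$ and $G=s'\mathbf H'_i$. The completions correspond to the subsets
\[
D=\bJ_i^{\max}-\bJ_i\subset A,\qquad D'=s'(\bJ_i'-\bJ_i'^{\,\min})\subset G.
\]

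No ratio of two members of $A\sqcup G$ lies in $\kappa^\Z$. This is clear for different columns, within $H_n$, and within $H_n'$. For $x\in H_n$ and $g\in s'H_n'$ it follows from $x\in J_{n+1}\setminus J_{n-1}$ and $g\in J_{n-1}\setminus\kappa J_{n+1}$.

Put $\Phi=(1-\kappa)\bJ_i-(1-s')\bJ_{i-1}-s'(1-s)\bJ_{i+1}$. The terms $h=i\pm1/2$ of $\chi(\bJ,\bJ)$ add up to
\[
\frac{\Phi\ov\Phi+(1-s)(1-s')(\bJ_{i+1}-\bJ_{i-1})\ov{(\bJ_{i-1}-\kappa\bJ_{i+1})}}{1-\kappa},
\]
and the second summand is symmetric in $s,s'$. Inclusion-exclusion gives
\begin{equation}\label{incl2}
J_n^{\min}+s'J_n'^{\,\max}=J_{n-1}+s'J_{n+1},\qquad J_n'^{\,\min}+sJ_n^{\max}=J_{n-1}+sJ_{n+1}.
\end{equation}
Hence $\Phi=A-G-(1-\kappa)D$ and $-\Phi'/s=A-G-(1-\kappa)\kappa^{-1}D'$. So, with a common $\V_0$,
\[
\V(J)=\V_0+\langle D(\ov A-\ov G-\ov D)\rangle,\qquad\V(J')=\V_0+\langle\ov{D'}(G-A-D')\rangle.
\]

Evaluating \eqref{incl2} at $t_\pm=1$, after cancelling the infinite parts, gives
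\[
v_n^{\min}+v_n'^{\,\max}=v_{n-1}+v_{n+1}+\mathbf 1_{n\in S},\qquad v_n'^{\,\min}+v_n^{\max}=v_{n-1}+v_{n+1}+\mathbf 1_{n\in S^c}.
\]
Thus $|A|-|G|=2k-N$. By \eqref{degrees}, the two sums over completions are, up to a common factor, $\xi^e\Fs(A,G;\xi)$ and $\xi^{e-N+k}\Fs(\ov G,\ov A;\xi)$. Now apply Lemma \ref{eulerlem}.
\end{proof}

\subsection{Conclusion}
Let $\vec\cZ_{\nu,\theta}=(\cZ_{\lambda',\nu,\theta})_{\lambda'\in[\lambda]}$. Theorems \ref{hex} and \ref{quad} give square matrices $\R_{\theta,i}$, independent of $\nu$, with $\vec\cZ_{\nu,\theta}\doteq\R_{\theta,i}\vec\cZ_{\nu,\mu_i(\theta)}$. By transitivity we obtain:

\begin{thm}\label{wc}
Let $\theta_{b+1}=\mu_{i_b}(\theta_b)$ be a sequence of chambers and $\R_b=\R_{\theta_b,i_b}$. Then
$\vec\cZ_{\nu,\theta_0}\doteq\R_0\R_1\cdots\R_{b-1}\,\vec\cZ_{\nu,\theta_b}$.
\end{thm}

As $\tau\to1$ the matrices become diagonal. Their entries are $(1-\xi)^{-k}(1-\xi^{-1})^{N-k}$ at a hexagon and $(1+\xi)^k(1+\xi^{-1})^{k-N}$ at a quadrilateral. Up to signed monomials, these are the unrefined factors of \cite[\S4]{N1}. In general the off-diagonal entries cannot be avoided.

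\begin{cor}\label{sharp}
The following hold for almost all parameters.

\textup{(1)} The product in Theorem \ref{wc} is the only matrix which satisfies the formula for all $\nu$. In particular it depends only on $\theta_0$ and $\theta_b$.

\textup{(2)} The ratios $\cZ_{\lambda,\nu,\theta}/\cZ_{\lambda,\emptyset,\theta}$ are unchanged for all $\nu$ under $\theta\mapsto\mu_i(\theta)$ if and only if $i$ is a quadrilateral or $k\in\{0,N\}$.
\end{cor}
\begin{proof}
Let $\tau=1$ and $\nu_-=\emptyset$. By the skew Cauchy identities, we can move all strip removals before all strip additions, at the cost of a factor independent of $\nu_+$ (see \cite[\S3]{N2}). So $\cZ_{\lambda,\nu,\theta}/\cZ_{\lambda,\emptyset,\theta}$ is the image of the Schur function of $\nu_+$ under a ring homomorphism. This homomorphism sends the Schur function of one box to $\sum_{\varepsilon_\lambda(g)=-}\zeta^{-e_g}$, so it determines $\lambda$.

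Distinct homomorphisms to a field are linearly independent. Hence some maximal minor of $(\cZ_{\lambda',\nu,\theta})_{\lambda'\in[\lambda],\,\nu}$ has a nonzero coefficient at $\tau=1$. This coefficient is meromorphic in $(\tau,t_+,p)$ on the connected domain $|t_+|<1<|t_-|$, so it is nonzero almost everywhere. This proves (1), and shows that each row of the matrix is unique.

For (2), it remains to find a nonzero off-diagonal entry at a hexagon with $0<k<N$. Take $U=\{n,m_2,\dots,m_k\}$ with $n\in S^c$. Exactly one term of \eqref{D} is then nonzero.
\end{proof}

\section{K-theoretic vertex via crystal model}
\subsection{K-theoretic vertex for a small resolution}
The resolution $Y$ associated with $\sigma$ is covered by the charts
\[
Y_j=\operatorname{Spec}\C[\mathrm x_j,\ \mathrm z_{\sigma(j)}/\mathrm x_j,\ \mathrm z_{-\sigma(j)}],\qquad\mathrm x_j=\mathrm x\Big/\prod_{j<j'<L}\mathrm z_{\sigma(j')}\qquad(j\in\Ih).
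\]
Let $p_j$ be the weight of $\mathrm x_j$. Let $\cI$ be the ideal sheaf of a torus-invariant subscheme of dimension at most $1$, and let $\cI_j$ be its character on $Y_j$. As in \cite{MNOP},
\begin{equation}\label{chiY}
\chi(\cI,\cI)=\sum_j(1-p_j^{-1})(1-p_j/t_{\sigma(j)})(1-t_{-\sigma(j)}^{-1})\,\ov{\cI_j}\,\cI_j .
\end{equation}
We define $\V(\cI)$ by \eqref{V}, with this in place of $\chi(\bJ,\bJ)$.

Decompose $\cI_j$ by powers of $\mathrm x_j$, that is, slice its $3$-dimensional Young diagram diagonally. We get a chain of ideals as in Definition \ref{config}, with all $s_h=t_{\sigma(j)}$. Its Young diagrams run from one leg $\nu^{(j-1/2)}$ to another leg $\nu^{(j+1/2)}$, and its signs form the Maya diagram of the third leg. Conversely, $L$ such chains with matching $\nu^{(i)}$ define an ideal sheaf.

We say that $\cI$ has \emph{type} $(\lambda,\nu)$ if $\nu^{(0)}=\nu_-$, $\nu^{(L)}=\nu_+$, and the third legs are the $\lambda^{[j]}$. The steps of the $j$-th chain are then labelled by $g\in j+L\Z$ so that step $g$ has sign $\varepsilon_\lambda(g)$. If $d(g)$ is the decrease in size at step $g$, we put $\deg\cI=\sum d(g)e_g$. Adding a box adds $\delta$ to the degree. Modulo $\delta$, the degree is the curve class $\sum_{i=1}^{L-1}|\nu^{(i)}|\alpha_i$ plus a constant. The K-theoretic open Donaldson--Thomas partition function of $Y$ is
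\[
\cZ^Y_{\lambda,\nu}=\sum_{\cI\text{ of type }(\lambda,\nu)}\zeta^{\deg\cI}\,\ah(\V(\cI)).
\]

\subsection{Limit behaviour of the crystal model}
Let $\operatorname{gap}\theta$ be the minimum of $\theta^{-1}(j+1)-\theta^{-1}(j)$ over $1/2\le j\le L-3/2$. The bijection below is that of \cite[\S5.4]{N1}. What we add is that it preserves $\V$.

\begin{thm}\label{limit}
Fix $\lambda,\nu$ and $\beta\in P$. If $\operatorname{gap}\theta$ is large, there is a bijection $J\mapsto\cI$ between the configurations of type $(\lambda,\nu,\theta)$ and the ideal sheaves of type $(\lambda,\nu)$, both of degree $\beta$, such that $\V(J)=\V(\cI)$.
\end{thm}
\begin{proof}
Choose $c_0$ with $\varepsilon_\lambda(g)=\operatorname{sgn}g$ for $|c(g)|>c_0$. Let $f$ be the linear function on $P$ with $f(e_g)=c(g)+(2c_0+1)(\pi(g)-1/2)$. Follow each box of the diagrams $V_n$ from the step with label $g=\theta(h)$ which adds it to the later step with label $g'$ which removes it. This writes $\beta$ as a sum of terms $e_{g'}-e_g$, at most $|\nu_-|$ terms $e_{g'}$, and at most $|\nu_+|$ terms $-e_g$. In all of them $c(g)\le c_0$ and $c(g')\ge-c_0$.

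On the unpaired terms $f$ is bounded below. On the paired ones $f\ge1$. This is immediate if $\pi(g)\le\pi(g')$, and otherwise $c(g')-c(g)>\operatorname{gap}\theta/L$. Hence there is $c_1\ge c_0$, independent of $\theta$, such that no step with $|c(g)|>c_1$ changes the diagram. The same argument applies to ideal sheaves.

If the gap is large, the steps with $\pi(g)=j$ and $|c(g)|\le c_1$ lie in $L$ disjoint intervals, ordered by $j$. In the $j$-th interval, the steps with $\pi(g)\ne j$ do not change the diagram. Omitting the idle steps gives the $L$ chains of an ideal sheaf, and this is a bijection.

Let $J^j$ be the sequence of fractional ideals which agrees with $J$ on the $j$-th interval and is continued by the following rule. We require $C_h^+=0$ if $\pi\theta(h)<j$, or if $\pi\theta(h)=j$ and $h$ is to the right of the interval. For the other $h$ outside the interval we require $C_h^-=0$. The right tail of $J^j$ and the left tail of $J^{j+1}$ belong to the same two-sided geometric progressions, which sum to zero as rational functions. Hence $\bJ=\sum_j\bJ^j$.

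For $J^j$ we have $\mathbf C_h^+=0$ if $\pi\theta(h)<j$, and $\mathbf C_h^-=0$ if $\pi\theta(h)>j$. So $\chi(\bJ^j,\bJ^{j'})=0$ for $j<j'$ by \eqref{chi}, and for $j>j'$ by \eqref{serre}. In $\chi(\bJ^j,\bJ^j)$ only the term with $\pi\theta(h)=j$ remains. For it, $\bJ^j_{h-1/2}=p_j\bJ^j_{h+1/2}$, and $\bJ^j_{h+1/2}$ is a monomial times $\cI_j$. This gives the $j$-th term of \eqref{chiY}.
\end{proof}

\subsection{Conclusion}
Choose adjacent chambers $\mathrm{id}=\theta_0,\theta_1,\dots$ which cross no wall twice and satisfy $\operatorname{gap}\theta_b\to\infty$. For example, take the chambers along a generic ray in the corresponding direction. Put $\cZ^{\mathrm{NCDT}}_{\lambda,\nu}=\cZ_{\lambda,\nu,\mathrm{id}}$.

\begin{thm}\label{crc}
Assume \textup{(D)}, and let $\sigma,\lambda,\nu$ be arbitrary. The product $\R=\R_0\R_1\R_2\cdots$ is independent of $\nu$, and converges to a meromorphic matrix on $|\zeta^\delta|<\min(|\tau|,|\tau|^{-1})$. The series $\cZ^{\mathrm{NCDT}}_{\lambda',\nu}$ and $\cZ^Y_{\lambda',\nu}$, $\lambda'\in[\lambda]$, converge on nonempty open sets. They continue meromorphically to a common Reinhardt domain, on which
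\[
\cZ^{\mathrm{NCDT}}_{\lambda,\nu}=\sum_{\lambda'\in[\lambda]}\R_{\lambda,\lambda'}\,\cZ^Y_{\lambda',\nu}.
\]
\end{thm}
\begin{proof}
The roots $\beta_b=\alpha(\theta_b,i_b)$ are positive and distinct. So $\beta_b=n_b\delta+O(1)$, where $n_b\to\infty$ and each value is taken boundedly often. Hence there is $b_0$ such that, for $b\ge b_0$ and all $\lambda'\in[\lambda]$, we have $k=N=n_b+O(1)$. The matrix $\R_b$ is then diagonal, with entries $\Eh_N(\zeta^{\beta_b})$ or $\Es_N(\zeta^{\beta_b})$. This gives the convergence of the product.

If $k=N$, each background has only finitely many completions for $\theta'$. The wall-crossing formula for a background is then an identity of series in $\xi$. So $\vec\cZ_{\nu,\theta_{b+1}}=\R_b^{-1}\vec\cZ_{\nu,\theta_b}$ holds as an identity of formal series for $b\ge b_0$. No wall is crossed twice, so these $\beta_b$ lie in $P^+_{\theta_{b_0}}$. We can therefore let $b\to\infty$ coefficientwise, and Theorem \ref{limit} gives
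\[
(\cZ^Y_{\lambda',\nu})_{\lambda'\in[\lambda]}=\Bigl(\prod_{b\ge b_0}\R_b\Bigr)^{-1}\vec\cZ_{\nu,\theta_{b_0}}.
\]
By Theorem \ref{conv}, the right-hand side converges on a small enough $\mathcal D_{\theta_{b_0}}$.

Now apply Theorem \ref{wc} to the path from $\theta_0$ to $\theta_{b_0}$ and to its reverse. All the series continue to the logarithmically convex hull of $\mathcal D_{\theta_0}\cup\mathcal D_{\theta_{b_0}}$, and the formula holds there.
\end{proof}

\begin{cor}
Assume that all $\lambda^{[j]}$ are empty, or that $X$ is the conifold. Then, after analytic continuation,
\[
\cZ^{\mathrm{NCDT}}_{\lambda,\nu}\big/\cZ^{\mathrm{NCDT}}_{\lambda,\emptyset}=\cZ^Y_{\lambda,\nu}\big/\cZ^Y_{\lambda,\emptyset}.
\]
\end{cor}
\begin{proof}
In the first case $[\lambda]=\{\lambda\}$, and in the second there are no hexagons. So $\R$ is diagonal.
\end{proof}

\end{document}
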